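\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\covM}{\mathrm{cov}_\lambda(\mathrm{meagre})}
\newcommand{\nonM}{\mathrm{non}_\lambda(\mathrm{meagre})}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bfV}{\mathbf V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\varp}{\varepsilon}

\begin{document}

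\title[A short proof of
CON($\gd_\lambda>\mathrm{cov}_\lambda$(meagre))]{A short proof of
CON($\gd_\lambda>\mathrm{cov}_\lambda$(meagre))}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shelah's theorem that for a supercompact
$\lambda$ one can force $\covM<\gd_\lambda$, with prescribed values,
keeping $\lambda$ supercompact. No corrected iteration is used. The
forcing is $(<\lambda)$-directed complete, so the usual Laver
preparation suffices. The construction also gives the consistency of
$\gb_\lambda<\nonM$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Many cardinal characteristics of the continuum make sense when $\omega$
is replaced by an inaccessible cardinal $\lambda$; see Landver
\cite{Lan}, Cummings--Shelah \cite{CS} and
Brendle--Brooke-Taylor--Friedman--Montoya \cite{BBFM}. The consistency
proofs are harder to transfer than the definitions, since the
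preservation arguments for finite support iterations break down at limit
stages of cofinality below $\lambda$. We are concerned with the
following invariants.

\begin{definition}
For $f,g\in{}^\lambda\lambda$, write $f\le^*g$ if $f(\zeta)\le g(\zeta)$
for all large enough $\zeta<\lambda$. Then $\gb_\lambda$ is the least
size of a $\le^*$-unbounded subset of ${}^\lambda\lambda$, and
$\gd_\lambda$ is the least size of a $\le^*$-cofinal one.
\end{definition}

\begin{definition}
The basic open subsets of ${}^\lambda2$ are the sets
$\{y:\nu\subseteq y\}$ for $\nu\in{}^{\lambda>}2$. A union of $\lambda$
nowhere dense sets is \emph{meagre}. The least number of meagre sets
covering ${}^\lambda2$ is $\covM$, and the least size of a non-meagre
set is $\nonM$.
\end{definition}

Matet asked whether $\covM<\gd_\lambda$ is possible for inaccessible
$\lambda$, and Shelah \cite[Theorem 2.1]{Sh945} showed that it is, for
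$\lambda$ supercompact. He starts with $\gd_\lambda$ large and adds a
short sequence of functions, each of which makes the earlier part of
${}^\lambda2$ meagre. The difficulty is to keep $\gd_\lambda$ large. For
this he needs subsequences of the generic sequence to be generic, which
is arranged by the corrected iterations of the companion paper
\cite{Sh1126}; see Horowitz--Shelah \cite{HS} for the general theory. He
also needs a special version of Laver's preparation. We know of no other
proof. The obstacles to simpler methods are surveyed by van der Vlugt
\cite{vdV}.

We reprove the theorem in \ref{main} below. We force with the complete
subalgebra generated by some of the generics of one long, explicitly
defined iteration of eventually different forcing. Three points replace
the machinery just mentioned.
\begin{enumerate}
\item[(A)] A condition may put demands on $\lambda$ many coordinates,
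provided that it puts few demands at each level $\zeta<\lambda$. So one
condition can take care of all limit stages in a construction of length
$\lambda$ (Lemma \ref{chains}).
\item[(B)] Consequently the subalgebra is equivalent to a
$(<\lambda)$-directed complete forcing (Lemma \ref{closed}), and Laver's
theorem applies as it stands.
\item[(C)] We do not make subsequences generic. Instead we count the
isomorphism types of the subalgebras, and diagonalize to find one that
preserves $\gd_\lambda$ (Lemma \ref{exists}).
\end{enumerate}

The overall plan is Shelah's. So are the ideas of passing to the
subalgebra generated by part of a long iteration, of spreading out the
chosen coordinates, and of changing a generic in fewer than $\lambda$
places \cite{Sh945,Sh1126}. Eventually different forcing, and the use of
compactness to show that it adds no dominating real, come from Miller
\cite{Mil}. The ultrafilter limits in Lemma \ref{exists} follow
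Goldstern--Mej\'ia--Shelah \cite{GMS}, and Definition \ref{compact} is a
relative of Fr\'echet-linkedness, for which see \cite{BCM}. No result of
these papers is used in the proof.

For suitable values of the parameters our model also satisfies
$\gb_\lambda<\nonM$. We have not found the consistency of this
inequality at an inaccessible in the literature; compare \cite{vdV}.

A forcing is \emph{$(<\lambda)$-directed complete} if the members of any
directed set of fewer than $\lambda$ conditions have a common extension.
Such a forcing is $(<\lambda)$-strategically complete and adds no
sequence of ordinals of length $<\lambda$. We say that a stronger
condition \emph{extends} a weaker one, and in Boolean algebras we use
$\le$ in the usual sense.

\section{Preliminaries}

Apart from the basic theory of forcing and of normal measures, we use
only the following.

\begin{fact}\label{facts}\
\begin{enumerate}
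\item (Laver \cite{Lav}) If $\lambda$ is supercompact, then after a
forcing of cardinality $\lambda$ it is \emph{indestructible}: it is
supercompact, and remains so after any $(<\lambda)$-directed complete
forcing.
\item (See \cite{BBFM}.) If $\lambda$ is inaccessible and
$\mu=\mu^\lambda>\lambda$, then the forcing $\Add(\lambda,\mu)$ adding
$\mu$ Cohen subsets of $\lambda$ is $(<\lambda)$-directed complete and
$\lambda^+$-c.c., and forces $\gb_\lambda=\lambda^+$ and
$\gd_\lambda=2^\lambda=\mu^\lambda=\mu$.
\end{enumerate}
\end{fact}

\begin{convention}\label{conv}
Except in Theorem \ref{main}, we work in a universe $\bfV$ in which
$\lambda$ is indestructible and
$\lambda<\kappa=\cf(\kappa)<\mu=\mu^\lambda$. Let $\Lambda=(2^\mu)^+$,
and let $w(\zeta)=2^{|\zeta|+\aleph_0}$ for $\zeta<\lambda$.
\end{convention}

A \emph{cell} is a pair $(\gamma,\zeta)\in\Lambda\times\lambda$, with
\emph{column} $\gamma$ and \emph{level} $\zeta$. We shall fill the cells
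generically with ordinals below $\lambda$. A \emph{name of an ordinal
below $\lambda$} always means a function from a maximal antichain into
$\lambda$.

\begin{definition}
We define $\bbS_\alpha$ by recursion on $\alpha\le\Lambda$, and let
$\bbS=\bbS_\Lambda$.

A \emph{demand} at the cell $(\gamma,\zeta)$ is a triple
$(\gamma,\zeta,\tau)$, where $\tau$ is an $\bbS_\gamma$-name of an
ordinal below $\lambda$. A set of demands is \emph{thin} if it has fewer
than $\lambda$ members at each level, and at most $w(\zeta)$ members at
level $\zeta$ for all large enough $\zeta$.

A condition in $\bbS_\alpha$ is a pair $q=(t_q,\Phi_q)$ such that:
\begin{enumerate}
\item[(a)] the \emph{trunk} $t_q$ is a partial function from
$\alpha\times\lambda$ to $\lambda$ of size $<\lambda$;
\item[(b)] $\Phi_q$ is a thin set of demands in columns below $\alpha$;
\item[(c)] for $\gamma<\alpha$, the part $q\rest\gamma$ of $q$ in the
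columns below $\gamma$ belongs to $\bbS_\gamma$, and if
$(\gamma,\zeta,\tau)\in\Phi_q$ and $(\gamma,\zeta)\in\dom(t_q)$, then
$q\rest\gamma\Vdash\tau\ne t_q(\gamma,\zeta)$.
\end{enumerate}
Extension is inclusion in both components, and unions of conditions are
taken componentwise. For a generic $G\subseteq\bbS$, its \emph{matrix}
is $\eta=\bigcup_{q\in G}t_q$. We say that $G$ \emph{obeys}
$(\gamma,\zeta,\tau)$ if $\eta(\gamma,\zeta)\ne\tau[G]$.
\end{definition}

\begin{definition}\label{height}
A condition $q$ \emph{has height} $\delta<\lambda$ if:
\begin{enumerate}
\item[(a)] $|t_q|\le w(\delta)$, and all levels and values of $t_q$ are
below $\delta$;
\item[(b)] every demand of $q$ of level $<\delta$ is at a cell in
$\dom(t_q)$;
\item[(c)] $q$ has at most $w(\zeta)$ demands at each level
$\zeta\ge\delta$.
\end{enumerate}
A condition may have several heights, or none.
\end{definition}

\begin{claim}\label{basic}\
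\begin{enumerate}
\item The union of a directed set of fewer than $\lambda$ conditions is
a condition. The union of an increasing sequence of conditions, with
increasing heights converging to $\delta<\lambda$, has height $\delta$.
\item If $r\in\bbS_\gamma$ extends $q\rest\gamma$, then $r\cup q$ is a
condition; so $\bbS_\gamma$ is a complete subforcing of $\bbS$. Suppose
that $r$ also decides the names in all demands of $q$ at a given set of
fewer than $\lambda$ cells of column $\gamma$ outside $\dom(t_q)$. Then
these cells can be added to the trunk of $r\cup q$, each with any value
other than those decided for it.
\item The matrix $\eta$ is defined on all cells, and every condition has
extensions of arbitrarily large height.
\item $\bbS$ is $\lambda^+$-c.c. Any $\lambda$ many $\bbS$-names of
ordinals below $\lambda$ are $\bbS_\beta$-names for a single
$\beta<\Lambda$.
\item If $\Phi\in\bfV$ is thin, every generic obeys all demands in
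$\Phi$ of large enough level.
\item If $q\in G$, then $G$ obeys $\Phi_q$. Conversely, if
$t_q\subseteq\eta$ and $G$ obeys the demands of $q$ at cells outside
$\dom(t_q)$, then $q\in G$.
\end{enumerate}
\end{claim}

\begin{proof}
Parts (1) and (2) follow from the definitions, by induction on the
columns.

(3) By (1) and (2), any set of fewer than $\lambda$ cells can be added
to the trunk of a condition. Given $q_0$, choose increasing sequences
$q_n,\delta_n$ $(n<\omega)$, with $\delta_0$ as large as desired, so
that $q_n,\delta_n$ satisfy \ref{height}(a),(c) and the trunk of
$q_{n+1}$ is defined at every cell of level $<\delta_n$ at which $q_n$
has a demand. Then $\bigcup_nq_n$ has height $\sup_n\delta_n$.

(4) Given $\lambda^+$ conditions, we may assume that they have a common
height $\delta$. By the $\Delta$-system lemma two of them, $q$ and $r$,
have compatible trunks. A demand of $q$ at a cell in $\dom(t_r)$ has
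level $<\delta$, so its cell is already in $\dom(t_q)$, and
symmetrically. Hence $q\cup r$ is a condition. The second assertion
follows, since a condition uses at most $\lambda$ columns and
$\cf(\Lambda)>\lambda$.

(5) To any condition we can add all demands in $\Phi$ whose level is
above the levels of its trunk.

(6) The first assertion holds by (3). For the second, take $r\in G$
which forces the hypothesis and has $t_q\subseteq t_r$. It suffices to
show that $r'\cup q$ is a condition whenever $r'$ extends $r$. We argue
by induction on the columns. The only case to check is a demand
$(\gamma,\zeta,\tau)$ of $q$ at a cell in
$\dom(t_{r'})\setminus\dom(t_q)$. There $r'$ forces
$\tau\ne t_{r'}(\gamma,\zeta)$, and by (2) so does $r'\rest\gamma$.
\end{proof}

\begin{definition}
Let $e:\kappa\to\Lambda$ be increasing.
\begin{enumerate}
\item Put $x_e(i,\zeta)=\eta(e(i),\zeta)$, and for $q\in\bbS$ put
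$t^e_q(i,\zeta)=t_q(e(i),\zeta)$ where this is defined.
\item $\bbB_e$ is the complete subalgebra of the Boolean completion of
$\bbS$ generated by the truth values of the statements
$x_e(i,\zeta)=v$, for $i<\kappa$ and $\zeta,v<\lambda$.
\item $G_e$ is the generic ultrafilter on $\bbB_e$ induced by $G$. Any
generic $H\subseteq\bbB_e$ has a \emph{matrix}
$x:\kappa\times\lambda\to\lambda$, read off from the generators; the
matrix of $G_e$ is $x_e$. We write $x\rest i$ for
$x\rest(i\times\lambda)$.
\item For $q\in\bbS$, let $\pi(q)$ be the least $b\in\bbB_e$ such that
$q\Vdash b$.
\end{enumerate}
\end{definition}

\begin{claim}\label{algebra}
$\bbB_e$ is $\lambda^+$-c.c., has size at most $\mu$, and adds no
sequence of ordinals of length $<\lambda$. Any fewer than $\kappa$
subsets of $\lambda$ in $\bfV[G_e]$ belong to
$\bfV[G\cap\bbS_{e(i)}]$ for a single $i<\kappa$.
\end{claim}

\begin{proof}
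The chain condition and distributivity are inherited from $\bbS$. By the
chain condition, $\bbB_e$ is the closure of its generators under
complements and joins of size $\le\lambda$. So
$|\bbB_e|\le\kappa^\lambda\le\mu$. As $\kappa>\lambda$ is regular, it
also follows that any $\lambda$ elements of $\bbB_e$ are generated by
the columns $e(j)$, $j<i$, for some $i<\kappa$. Thus each subset of
$\lambda$ in $\bfV[G_e]$ lies in some $\bfV[G\cap\bbS_{e(i)}]$, and we
finish by the regularity of $\kappa$.
\end{proof}

The next claim lets us ignore the part of a trunk which lies outside the
columns $e(i)$.

\begin{claim}\label{overwrite}
For every $q\in\bbS$ there is a set $\Phi^q$, obtained from the demands
of $q$ at cells outside $\dom(t_q)$ by changing only their names, such
that for every $e$ and every generic $G$:
\[
\text{if $G$ obeys $\Phi^q$ and $t^e_q\subseteq x_e$, then
$\pi(q)\in G_e$.}
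\]
In particular, if $q$ has height $\delta$, then $\Phi^q$ has no demands
below level $\delta$, and at most $w(\zeta)$ at each level
$\zeta\ge\delta$.
\end{claim}

\begin{proof}
A family of permutations $\sigma_c$ of $\lambda$, indexed by the cells,
induces an automorphism $\sigma$ of each $\bbS_\alpha$, by recursion on
$\alpha$. It applies $\sigma_c$ to the trunk value at $c$, and replaces
the name $\tau$ in a demand at $c$ by
$\sigma_c\circ\tau\circ\sigma^{-1}$.

Given $G$, let $\sigma_c$ exchange $\eta(c)$ and $t_q(c)$ for
$c\in\dom(t_q)$, and be the identity for other $c$. This family is in
$\bfV$ by \ref{basic}(1). So $G'=\sigma[G]$ is generic, and its matrix
is $\eta$ overwritten by $t_q$. Moreover $G'\cap\bbS_\gamma$ is computed
from $G\cap\bbS_\gamma$. Hence for each $\bbS_\gamma$-name $\tau$ there
is an $\bbS_\gamma$-name $\tau'$ such that $\tau'[G]=\tau[G']$ for all
$G$. Let
\[
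\Phi^q=\{(\gamma,\zeta,\tau'):(\gamma,\zeta,\tau)\in\Phi_q,\
(\gamma,\zeta)\notin\dom(t_q)\}.
\]
If $G$ obeys $\Phi^q$, then $q\in G'$ by \ref{basic}(6). If also
$t^e_q\subseteq x_e$, then $G_e$ and $G'_e$ agree on the generators of
$\bbB_e$. So they are equal, and $\pi(q)\in G_e$.
\end{proof}

\section{The forcing}

\begin{theorem}\label{main}
Assume that
\begin{enumerate}
\item[(a)] $\lambda$ is supercompact;
\item[(b)] $\lambda<\kappa=\cf(\kappa)<\mu=\mu^\lambda$.
\end{enumerate}
Then, after Laver's preparation (which may be omitted if $\lambda$ is
already indestructible), there is a $(<\lambda)$-directed complete
$\lambda^+$-c.c. forcing $\bbP$ which preserves the supercompactness of
$\lambda$ and forces
\[
\gb_\lambda=\lambda^+,\qquad \covM=\nonM=\kappa,\qquad
\gd_\lambda=2^\lambda=\mu .
\]
Neither step collapses a cardinal $\ge\lambda$.
\end{theorem}

\begin{proof}
The preparation has size $\lambda$, so it preserves (b) and the
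cardinals $\ge\lambda$. Force next with $\Add(\lambda,\mu)$, and call
the result $\bfV$. By \ref{facts}, Convention \ref{conv} holds in
$\bfV$, and there $\gb_\lambda=\lambda^+$ and $\gd_\lambda=\mu$. Choose
$e$ by Lemma \ref{exists}, and let $\bbP_e$ be the forcing equivalent to
$\bbB_e$ given by Lemma \ref{closed}. Then
$\bbP=\Add(\lambda,\mu)*\dot\bbP_e$ is $(<\lambda)$-directed complete
and $\lambda^+$-c.c., so it preserves cardinals and the supercompactness
of $\lambda$. The values of the invariants are computed in Lemma
\ref{values}.
\end{proof}

The first lemma says that every member of a generic for $\bbB_e$ is
forced by a continuous chain of conditions of $\bbS$ which follows the
generic matrix. The point is that the chain is found in the extension by
$\bbB_e$, and not just in the extension by $\bbS$.

\begin{lemma}\label{chains}
Let $e:\kappa\to\Lambda$ be increasing, and let $D\subseteq\bbB_e$ have
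size $\le\lambda$. There are sets $\cQ_\delta$ of conditions of height
$\delta$ $(\delta<\lambda)$, an increasing continuous sequence
$\langle I_\delta:\delta<\lambda\rangle$ of subsets of $\kappa$ of size
$<\lambda$, and a thin set $\Phi^*$ such that:
\begin{enumerate}
\item[(a)] if $q\in\cQ_\delta$, then $\Phi^q\subseteq\Phi^*$ and
$\dom(t^e_q)\subseteq I_\delta\times\delta$;
\item[(b)] if $H\subseteq\bbB_e$ is generic with matrix $x$ and
$b\in D\cap H$, then in $\bfV[H]$ there are a club $C\subseteq\lambda$
and an increasing sequence $\langle q_\delta:\delta\in C\rangle$ with
$q_\delta\in\cQ_\delta$, $q_\delta\Vdash b$ and
$t^e_{q_\delta}\subseteq x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a large regular $\chi$, take $N\prec(\mathcal H(\chi),\in)$ of size
$\lambda$, closed under sequences of length $<\lambda$, with
$\lambda\cup D\cup\{\bbS,\bbB_e\}\subseteq N$. By the chain condition,
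every antichain of $\bbS$ which belongs to $N$ is a subset of $N$.
Enumerate $\bbS\cap N$ as $\langle r_k:k<\lambda\rangle$. Let
$\cQ_\delta$ consist of the conditions of height $\delta$ which are
unions of subsets of $\{r_k:k<\delta\}$, and let
\[
I_\delta=\{i<\kappa: t_{r_k}\text{ meets column $e(i)$ for some }
k<\delta\},
\qquad
\Phi^*=\bigcup_{\delta<\lambda}\ \bigcup_{q\in\cQ_\delta}\Phi^q .
\]
Only $\delta\le\zeta$ contribute to level $\zeta$ of $\Phi^*$, and
$|\cQ_\delta|\le w(\delta)$. So $\Phi^*$ has at most $w(\zeta)$ demands
at level $\zeta$, and (a) is clear.

For (b) we may assume that $H=G_e$ for a generic $G\subseteq\bbS$. By
\ref{basic}(5), $G$ obeys $\Phi^*$ from some level $\delta_*$ on. So by
\ref{overwrite},
\begin{equation}\tag{$*$}
\text{if $\delta\ge\delta_*$, $q\in\cQ_\delta$ and $t^e_q\subseteq x$,
then $\pi(q)\in H$.}
\end{equation}
This statement does not mention $G$, and from now on we work in
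$\bfV[H]$. We build an increasing sequence
$\langle p_\xi:\xi<\lambda\rangle$ in $\bbS\cap N$, and an increasing
continuous sequence $\langle\delta_\xi:\xi<\lambda\rangle$, such that
$p_\xi$ has height $\delta_\xi$ and $\pi(p_\xi)\in H$. Note that the
last requirement implies $t^e_{p_\xi}\subseteq x$.

In $N$ there is a maximal antichain below $b$ consisting of conditions
with heights above $\delta_*$. The join of their projections is $b$, so
one of these projections is in $H$. This gives $p_0$ and $\delta_0$. In
the same way, given $p_\xi=r_k$, we find $p_{\xi+1}$ extending it with
$\delta_{\xi+1}>\max(k,\delta_\xi)$.

At a limit $\xi$ the sequence built so far belongs to $\bfV$, hence to
$N$. Let $p_\xi$ be its union. Then $p_\xi\in N\cap\cQ_{\delta_\xi}$ and
$t^e_{p_\xi}\subseteq x$, so $\pi(p_\xi)\in H$ by $(*)$. Finally let
$C=\{\delta_\xi:\xi\text{ a limit ordinal}\}$ and
$q_{\delta_\xi}=p_\xi$.
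\end{proof}

\begin{lemma}\label{closed}
For every increasing $e:\kappa\to\Lambda$, the algebra $\bbB_e$ is
equivalent to a $(<\lambda)$-directed complete $\lambda^+$-c.c. forcing
$\bbP_e$.
\end{lemma}

\begin{proof}
For each nonzero $a\in\bbB_e$, fix $\bbB_e$-names $\dot C_a$ and
$\langle\dot q^{\,a}_\beta:\beta\in\dot C_a\rangle$ which $a$ forces to
be as in \ref{chains}(b), for $D=\{a\}$ and $b=a$.

Let $A$ be a downward directed set of nonzero elements of $\bbB_e$. For
$a\in A$, let $C(A,a)$ be the set of $\beta$ such that some $b\le a$ in
$A$ forces $\beta\in\dot C_a$ and decides $\dot q^{\,a}_\beta$. Call the
value $q^a_\beta$. As $A$ is directed, $q^a_\beta$ is well defined and
increases with $\beta$. For the same reason the functions
$t^e_{q^a_\beta}$, for all $a$ and $\beta$, are pairwise compatible.

Let $\bbP_e$ consist of the pairs $(A,\delta)$, where $A$ is a nonempty
such set of size $<\lambda$, $\delta<\lambda$ is a limit ordinal, and
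$C(A,a)\cap\delta$ is unbounded in $\delta$ for every $a\in A$. Say that
$(A',\delta')$ extends $(A,\delta)$ if $A\subseteq A'$ and
$\delta\le\delta'$. Taking the union of the $A$'s and the supremum of
the $\delta$'s shows that $\bbP_e$ is $(<\lambda)$-directed complete. We
show that $(A,\delta)\mapsto\bigwedge A$ is a dense embedding into
$\bbB_e\setminus\{0\}$. This also gives the chain condition.

First, $\bigwedge A\ne0$. For $a\in A$, the condition
$q_a=\bigcup\{q^a_\beta:\beta\in C(A,a)\cap\delta\}$ has height $\delta$
and forces $a$. Let $t$ be the union of the parts of the trunks
$t_{q_a}$ in the columns $e(i)$, $i<\kappa$. Then $t$ is a function on
levels below $\delta$, while the thin set
$\Phi=\bigcup_{a\in A}\Phi^{q_a}$ lies on levels $\ge\delta$. So
$(t,\Phi)\in\bbS$, and by \ref{overwrite} it forces every $a\in A$.

The map clearly preserves extension. Now take finitely many conditions
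$(A_k,\delta_k)$, possibly none, and a nonzero $b_0\in\bbB_e$ below all
the $\bigwedge A_k$. It remains to find a common extension $(A,\delta)$
with $b_0\in A$. Let $\beta_0<\lambda$ be above the $\delta_k$. Given
$b_n$ and $\beta_n$, use distributivity to choose a nonzero
$b_{n+1}\le b_n$ which, for each
$a\in\bigcup_kA_k\cup\{b_0,\dots,b_n\}$, decides a member
$\beta>\beta_n$ of $\dot C_a$ together with $\dot q^{\,a}_\beta$. Let
$\beta_{n+1}<\lambda$ be above all these $\beta$. Then
$A=\bigcup_kA_k\cup\{b_n:n<\omega\}$ and $\delta=\sup_n\beta_n$ are as
required.
\end{proof}

We now choose $e$ so that $\bbB_e$ does not decrease $\gd_\lambda$.

\begin{definition}\label{compact}
An increasing $e:\kappa\to\Lambda$ is \emph{compact} if for every
maximal antichain $D$ of $\bbB_e$ and every $\varp<\lambda$ there is
$D'\subseteq D$ of size $<\lambda$ such that each condition in $\bbS$ of
height $\varp$ is compatible with a member of $D'$.
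\end{definition}

\begin{lemma}\label{exists}
There is a compact $e$.
\end{lemma}

\begin{proof}
Assume not. In Steps 1--3 we fix $e$, and extract from the failure of
compactness some demands which no generic matrix for $\bbB_e$ can
satisfy. In Step 4 we satisfy them in an isomorphic copy of $\bbB_e$.

\smallskip\noindent
\emph{Step 1: a convergent counterexample.}
There are a maximal antichain $D=\{b_\xi:\xi<\lambda\}$ of $\bbB_e$, an
$\varp<\lambda$, and conditions $p_\delta$ $(\delta<\lambda)$ of height
$\varp$, such that $p_\delta$ is incompatible with $b_\xi$ for all
$\xi<\delta$. Let $\cQ_\delta,I_\delta,\Phi^*$ be given by Lemma
\ref{chains} for $D$.

The \emph{status} of $(i,\zeta)\in\kappa\times\lambda$ in $p_\delta$ is
the value $t^e_{p_\delta}(i,\zeta)$, if this is defined. Otherwise it is
``constrained'' or ``free'', according to whether or not $p_\delta$ has
a demand at $(e(i),\zeta)$. There are fewer than $\lambda$ possible
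statuses, so each pair has a limit status along a fixed normal measure
on $\lambda$. Let $s$ be the partial function given by the limit
statuses which are ordinals. Let $K$ be the set of pairs whose limit
status is ``constrained''.

Any fewer than $\lambda$ pairs have their limit statuses simultaneously
in $p_\delta$, for unboundedly many $\delta$. Hence, by \ref{height}:
\begin{itemize}
\item $|s|\le w(\varp)$, and $s$ lies on levels below $\varp$;
\item $K$ lies on levels $\ge\varp$, and has at most $w(\zeta)$ members
at level $\zeta$.
\end{itemize}
Replacing each $p_\delta$ by a suitable $p_{\delta'}$ with
$\delta'\ge\delta$, we may also assume that every pair in
$I_\delta\times\delta$ has its limit status in $p_\delta$.

\smallskip\noindent
\emph{Step 2: the values forbidden by $p_\delta$.}
Fix $\delta\in[\varp,\lambda)$. Given
$x:\kappa\times\lambda\to\lambda$, we try to write
$x\rest(I_\delta\times\delta)$ into the trunk of $p_\delta$, one column
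at a time.

Start with $p_\delta$ together with all demands in $\Phi^*$ of level
$\ge\delta$; this is a condition. Go through $i\in I_\delta$ in
increasing order, taking unions at limit stages. On reaching $i$, we
have not yet changed any column $\ge e(i)$. Extend the condition in the
columns below $e(i)$ so as to decide the names in all its demands at the
cells $(e(i),\zeta)$, $\zeta<\delta$. These are demands of $p_\delta$.
To be definite, take the least such extension in a fixed well-ordering
of $\bbS$ in $\bfV$. Let
\[
F^\delta_{i,\zeta}(x\rest i)
\]
be the set of values so decided at $(e(i),\zeta)$. If for every
$\zeta<\delta$ the value $x(i,\zeta)$ avoids this set, and agrees with
the trunk where that is defined, add these values to column $e(i)$ of
the trunk by \ref{basic}(2). Otherwise stop.

Let $F^\delta_{i,\zeta}(x\rest i)=\emptyset$ in all cases in which it
was not defined. As the notation indicates, this set depends only on
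$x\rest i$. For $(i,\zeta)\in K$ it has size at most $w(\zeta)$. The
construction uses fewer than $\lambda$ values of $x$, so it takes place
in $\bfV$ even if $x$ belongs to an extension by $\bbS$. We claim:

\begin{enumerate}
\item[$\circledast$] If $H\subseteq\bbB_e$ is generic with matrix
$x\supseteq s$, then in $\bfV[H]$ there are club many $\delta$ for which
some $(i,\zeta)\in K\cap(I_\delta\times\delta)$ satisfies
$x(i,\zeta)\in F^\delta_{i,\zeta}(x\rest i)$.
\end{enumerate}

To see this, take $b_\xi\in H$, and let $C$ and
$\langle q_\delta:\delta\in C\rangle$ be as in \ref{chains}(b) for
$b_\xi$. Suppose that $\delta\in C$ is above $\xi$ and $\varp$, and that
there is no such pair. At a pair in $(I_\delta\times\delta)\setminus K$,
either the trunk of $p_\delta$ already has the value
$s(i,\zeta)=x(i,\zeta)$, or $p_\delta$ has neither a value nor a demand.
So the construction never stops. Its union $r$ extends $p_\delta$, and
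by \ref{chains}(a),
\[
\Phi^{q_\delta}\subseteq\Phi_r,\qquad
t^e_{q_\delta}\subseteq x\rest(I_\delta\times\delta)\subseteq t^e_r .
\]
By \ref{overwrite}, $r$ forces $\pi(q_\delta)$, and therefore $b_\xi$.
But $p_\delta$ is incompatible with $b_\xi$. This proves $\circledast$.

\smallskip\noindent
\emph{Step 3: the limit demands.}
As $\bbS$ is $(<\lambda)$-directed complete, there is an $\bbS$-name
$\dot U$ of a normal measure on $\lambda$. Let $i<\kappa$, and let
$u:i\to\Lambda$ be any increasing function in $\bfV$. In $\bfV[G]$, with
$U=\dot U[G]$, define $x_u$ on $i\times\lambda$ by
$x_u(j,\zeta)=\eta(u(j),\zeta)$. For $\zeta$ with $(i,\zeta)\in K$, put
\[
\varphi_{u,\zeta}=\bigl\{v<\lambda:
\{\delta<\lambda:v\in F^\delta_{i,\zeta}(x_u)\}\in U\bigr\}.
\]
By $\lambda$-completeness, $|\varphi_{u,\zeta}|\le w(\zeta)$. So in
$\bfV$ we can choose $\bbS$-names $\tau_{u,\zeta,\nu}$
$(\nu<w(\zeta))$ of ordinals below $\lambda$, whose values are forced to
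include all members of $\varphi_{u,\zeta}$. By \ref{basic}(4) there is
$\beta_e(u)<\Lambda$ such that all these names, for the given $u$, are
$\bbS_{\beta_e(u)}$-names.

\smallskip\noindent
\emph{Step 4: diagonalization.}
Call $e$ and $e'$ \emph{similar} if there is an isomorphism from
$\bbB_e$ onto $\bbB_{e'}$ which sends each generator to the
corresponding one. By \ref{algebra} there are at most $2^\mu$ similarity
classes. Let $E$ be a set of representatives, and carry out Steps 1--3
for each $e\in E$. Since $\Lambda>2^\mu$ is regular, we can define in
$\bfV$, by recursion, an increasing $e':\kappa\to\Lambda$ with
\[
e'(i)>\beta_e(e'\rest i)\qquad\text{for all $i<\kappa$ and all
$e\in E$.}
\]
Let $e\in E$ be similar to $e'$, and use the objects defined above for
this $e$. Let $p$ have the trunk $(e'(i),\zeta)\mapsto s(i,\zeta)$ and
the demands
\[
(e'(i),\zeta,\tau_{e'\rest i,\zeta,\nu})\qquad
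\text{for $(i,\zeta)\in K$ and $\nu<w(\zeta)$.}
\]
These are indeed demands, by the choice of $e'$. There are at most
$w(\zeta)$ of them at level $\zeta$, and all lie above the levels of the
trunk. So $p\in\bbS$.

Let $G\ni p$ be generic and let $x=x_{e'}$. Then $x\supseteq s$, and
$x(i,\zeta)\notin\varphi_{e'\rest i,\zeta}$ for all $(i,\zeta)\in K$.
By similarity, $x$ is also the matrix of a generic $H\subseteq\bbB_e$
with $H\in\bfV[G]$. So by $\circledast$, for $U$-almost every $\delta$
there is a pair $(i,\zeta)\in K\cap(I_\delta\times\delta)$ with
$x(i,\zeta)\in F^\delta_{i,\zeta}(x\rest i)$. The sets
$I_\delta\times\delta$ have size $<\lambda$ and increase continuously.
Hence, by normality, a single pair $(i,\zeta)$ serves for $U$-almost
every $\delta$. As $x\rest i=x_{e'\rest i}$, this says that
$x(i,\zeta)\in\varphi_{e'\rest i,\zeta}$, a contradiction.
\end{proof}

\begin{lemma}\label{values}
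Assume that $\gb_\lambda=\lambda^+$ and $\gd_\lambda=\mu$ in $\bfV$, and
that $e$ is compact. Then $\bbB_e$ forces $\gb_\lambda=\lambda^+$,
$\covM=\nonM=\kappa$ and $\gd_\lambda=2^\lambda=\mu$.
\end{lemma}

\begin{proof}
Let $G\subseteq\bbS$ be generic. Write $x=x_e$ and
$\bfV_i=\bfV[G\cap\bbS_{e(i)}]$. We compute the invariants in
$\bfV[G_e]$.

\smallskip\noindent
\emph{The bounding and dominating numbers.}
Let $\dot f$ be a $\bbB_e$-name of a member of ${}^\lambda\lambda$.
Apply compactness to the antichain of the possible values of
$\dot f(\zeta)$. This gives $g(\zeta,\varp)<\lambda$ such that no
condition of height $\varp$ forces $\dot f(\zeta)\ge g(\zeta,\varp)$.
Put $g_{\dot f}(\zeta)=\sup_{\varp\le\zeta}g(\zeta,\varp)$, so that
$g_{\dot f}\in\bfV$.

If $h\in\bfV$ and $h\le^*\dot f[G_e]$, then some condition, of some
height $\varp$, forces $h(\zeta)\le\dot f(\zeta)$ for all $\zeta$ above
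a fixed ordinal. Therefore $h\le^*g_{\dot f}$. It follows that unbounded
families of $\bfV$ remain unbounded, so $\gb_\lambda=\lambda^+$. Also,
given a sequence in $\bfV$ of fewer than $\mu$ names $\dot f$, there is
$h\in\bfV$ dominated by none of the $g_{\dot f}$, and hence by none of
the $\dot f[G_e]$. So $\gd_\lambda\ge\mu$. On the other hand,
$2^\lambda\le\mu$ by \ref{algebra}, counting names.

\smallskip\noindent
\emph{A meagre set including ${}^\lambda2\cap\bfV_i$.}
For $y\in{}^\lambda2$, let $f_y(\zeta)$ be the least $\alpha$ with
$y(\zeta+\alpha)=1$, or $0$ if there is none. Let
\[
M_i=\{y:f_y(\zeta)\ne x(i,\zeta)\text{ for all large enough }\zeta\}.
\]
Any string of length $\zeta$ can be continued by $x(i,\zeta)$ zeros and
a one, which ensures $f_y(\zeta)=x(i,\zeta)$. So $M_i$ is meagre in
$\bfV[G_e]$. If $y\in\bfV_i$, apply \ref{basic}(5) to the demands
$(e(i),\zeta,\dot f_y(\zeta))$, $\zeta<\lambda$, to see that $y\in M_i$.
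By \ref{algebra} the sets $M_i$ cover ${}^\lambda2$, and every set of
size $<\kappa$ is included in one of them. Thus
$\covM\le\kappa\le\nonM$.

\smallskip\noindent
\emph{A Cohen function over $\bfV_i$.}
Let $c_i(\zeta)$ be the parity of $x(i,\zeta)$, so $c_i\in\bfV[G_e]$. We
check that $c_i$ has an initial segment in every dense set
$O\subseteq{}^{\lambda>}2$ from $\bfV_i$. Given a condition, use
\ref{basic}(2) to make its trunk in column $e(i)$ defined exactly on an
initial segment of $\lambda$. Extend it in the earlier columns to decide
some $\nu\in O$ which extends the string of parities of that segment.
Extend it again in those columns to decide the names in all demands at
$(e(i),\zeta)$, for $\zeta$ below the length of $\nu$. Fewer than
$\lambda$ values are excluded at each of these cells, so we can fill the
remaining ones with the parities prescribed by $\nu$.

A meagre set is covered by the complements of $\lambda$ dense open sets,
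each coded by a dense subset of ${}^{\lambda>}2$. By \ref{algebra}, the
codes for fewer than $\kappa$ meagre sets all lie in one $\bfV_i$, and
then $c_i$ avoids these sets. Hence $\covM\ge\kappa$, and
$\{c_i:i<\kappa\}$ is not meagre, so $\nonM\le\kappa$.
\end{proof}

\begin{discussion}
(1) Theorem \ref{main} covers all the values of $\kappa$ and $\mu$ in
\cite[Theorem 2.1]{Sh945}, and does not require $\mu$ to be regular. For
$\kappa>\lambda^+$ it gives
\[
\gb_\lambda<\nonM=\covM<\gd_\lambda .
\]

(2) The proof in \cite{Sh945} also begins with a preparation of size
$\lambda$, although the statement there does not mention it. In both
papers the completeness assertion concerns the forcing that follows the
preparation, and this is unavoidable. Let $c$ be a Cohen real over
$\bfV$, and suppose that $\lambda$ is measurable in a
$(<\lambda)$-strategically complete extension $\bfV[c][G]$. By Hamkins'
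gap forcing theorem \cite{Ham}, a normal ultrapower of $\bfV[c][G]$ has
the form $M[c][j(G)]$ with $M\subseteq\bfV$. It contains all subsets of
$\lambda$, and $j(G)$ adds none of them to $M[c]$. So $G$ adds no subset
of $\lambda$ to $\bfV[c]$, and cannot separate the two invariants if
they are equal there.
\end{discussion}

\end{document}
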